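\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ren}{\mathbb R^n}
\newcommand{\Ben}{{\mathbf B}^n}
\newcommand{\Sen}{\mathbb S^{n-1}}
\newcommand{\Pe}{\mathbb P}
\newcommand{\ill}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{A Spiky Ball by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nasz\'odi proved that, for $1<D<1.116$ and large $n$, some centrally
symmetric convex body between the Euclidean balls of radii $1/D$ and $1$ in
$n$-space has illumination number at least $.05D^n$. We give a short,
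self-contained proof, in which the probability of a single event is estimated
in two ways. A variant of the argument extends the result to all $D<\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\Ren$. A unit vector $u$ \emph{illuminates} a
boundary point $x$ of $K$ if $x+\lambda u\in\inter K$ for some $\lambda>0$.
The \emph{illumination number} $\ill(K)$ is the size of a smallest set of
directions that illuminates the whole boundary. Equivalently, it is the least
number of translates of $\inter K$ needed to cover $K$, see
\cite[Chapter~VI]{BMS97}.

Smooth bodies need only $n+1$ directions, while the cube needs $2^n$. The
Illumination Conjecture asserts that no body needs more than the cube, and the
bound $2^{n+O(\ln n)}$ was recently obtained by Gorodzha \cite{Go26}.

Write $\Ben$ for the closed Euclidean unit ball about the origin $o$, and
$\Sen$ for the unit sphere. Nasz\'odi \cite[Theorem~1.1]{Na16} discovered that
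attaching short spikes to a ball can raise its illumination number from $n+1$
to an exponential function of $n$. We prove his theorem in the following form.

\begin{thm}\label{thm:main}
Fix $1<D<2/\sqrt3=1.1547\ldots$ If $n$ is large enough, then some
$o$-symmetric convex body $K$ in $\Ren$ satisfies
\begin{equation}\label{eq:contain}
\frac1D\Ben\subset K\subset\Ben
\end{equation}
and $\ill(K)>D^n/6$.
\end{thm}

In \cite{Na16}, the range is $1<D<1.116$ and the bound is $.05D^n$. The base
$D$ is best possible, since \eqref{eq:contain} forces $\ill(K)$ to be at most
$D^n$ times a polynomial in $n$, see \cite{BK09} and
\cite[Theorem~1.2]{Na16}.

The range $D<2/\sqrt3$ is essentially due to Arman, Bondarenko, Prymak and
Radchenko \cite[Section~4]{ABPR25a}, who constructed a body with
$\ill(K)\geq(D-o(1))^n$ for $D=2/\sqrt3$. Both papers place the spikes at
random, and both show that \emph{every} direction illuminates few of them. For
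this, \cite{Na16} uses a net obtained from Rogers' covering theorem
\cite{Ro63}, a Chernoff bound, and three estimates for spherical caps from
\cite{BW03}. The proof in \cite{ABPR25a} rests on \cite[Lemma~2]{ABP25}, which
combines the bound of \cite{BW03} on the multiplicity of a random covering with
the deletion method. An abstract version of that lemma, proved by a Chernoff
bound and deletion for a finite family of covering sets, is given in
\cite[Section~2.3]{ABPR25b}.

We keep Nasz\'odi's random body, and his observation that the tip of an
isolated spike is illuminated only from a spherical cap. However, we never
bound the number of spikes illuminated by one direction. Instead, we try to
\emph{guess} an entire illuminating set at random. If a small illuminating set
always existed, then the guess would succeed more often than its independence
from the spikes allows. No net, tail estimate or deletion is needed, and caps
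are measured by a comparison of volumes. Averaging over a random guess in place
of a union bound is a familiar device in learning theory, cf.\ \cite{SW97}.

The method also applies when the spikes overlap. This gives the following
supplement, which we have not seen in the literature, and which plays no role
in the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:overlap}
Fix $1<D<\sqrt2$. If $n$ is large enough, then some $o$-symmetric convex body
$K$ in $\Ren$ satisfies \eqref{eq:contain} and $\ill(K)>D^n/10$.
\end{thm}

Overlaps cannot be avoided here: by \cite{ABPR25a}, a ball with non-overlapping
spikes (a \emph{cap body}) has illumination number less than $1.19851^n$ for
large $n$.

\section{Preliminaries}

Let $B(c,\rho)$ be the closed ball with center $c$ and radius $\rho$. For a
Borel set $A\subset\Ren$, let $\sigma(A)$ be the probability that a uniform
random point of $\Sen$ lies in $A$. The following two observations are
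standard, cf.\ the proof of \cite[Lemma~2.2]{Ba97}.

\begin{lem}\label{lem:cone}
If a compact convex set $C$ contains $o$, then
$\sigma(C)\leq\vol C/\vol\Ben$. In particular, $\sigma(B(c,\rho))\leq\rho^n$
whenever $|c|\leq\rho$.
\end{lem}

\begin{proof}
The segments joining $o$ to the points of $C\cap\Sen$ lie in $C$, and their
union has volume $\sigma(C)\vol\Ben$.
\end{proof}

Second, for $x,u\in\Sen$ and $0<t<1$ we have $|x-tu|^2=1-2t\ip xu+t^2$, so
\begin{equation}\label{eq:cap}
\ip xu\geq t\quad\text{implies}\quad x\in B\bigl(tu,\sqrt{1-t^2}\bigr).
\end{equation}

\section{Construction of the Body}

Put $r=1/D$ and $s=\sqrt{1-r^2}$. As $D<2/\sqrt3$, we have $r>\sqrt3/2$ and
$s<1/2$. Let $n\geq3$, and set
\[
N=\left\lceil\frac14\left(\frac2{\sqrt3}\right)^n\right\rceil,
\qquad
m=\left\lfloor\frac{D^n}6\right\rfloor.
\]
As in \cite{Na16}, take independent uniform random points $X_1,\dots,X_N$ of
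$\Sen$, and let
\begin{equation}\label{eq:K}
K=\conv\bigl(\{\pm X_1,\dots,\pm X_N\}\cup r\Ben\bigr).
\end{equation}
This body is $o$-symmetric, satisfies \eqref{eq:contain}, and has each $X_i$ on
its boundary. It suffices to show that $\ill(K)>m$ for some outcome. Suppose,
to the contrary, that $\ill(K)\leq m$ always holds.

\subsection*{Separated spikes}
Let $S$ be the event that $|\ip{X_i}{X_k}|\leq1/2$ for all $i\neq k$. Reveal
the points one at a time. By \eqref{eq:cap} with $t=1/2$ and
Lemma~\ref{lem:cone}, the positions that the earlier points forbid for the next
one have measure at most $2(N-1)(\sqrt3/2)^n\leq1/2$. Hence
\begin{equation}\label{eq:S}
\Pe(S)\geq2^{-N}.
\end{equation}

We claim that if $S$ occurs, then
\begin{equation}\label{eq:lit}
u\text{ illuminates }X_i\quad\text{implies}\quad X_i\in B(-su,r).
\end{equation}
Indeed, let $x=X_i$. Every $z\in\{\pm X_1,\dots,\pm X_N\}\cup r\Ben$ satisfies
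\[
2\ip x{x-z}=|x-z|^2+(1-|z|^2)\geq2s|x-z|.
\]
For $z=\pm X_k$, this holds because $|x-z|$ is either $0$ or at least $1>2s$.
For $z\in r\Ben$, it holds because $1-|z|^2\geq s^2$. Thus $K$ lies in the
convex cone $\{z:\ip x{x-z}\geq s|x-z|\}$. Substituting $z=x+\lambda u\in K$
with $\lambda>0$ gives $\ip x{-u}\geq s$, and \eqref{eq:lit} follows from
\eqref{eq:cap}.

\subsection*{A random guess}
Take uniform random points $Y_1,\dots,Y_m$ of $r\Ben$, independent of each
other and of the $X_i$. Let $E$ be the event that
\[
\{X_1,\dots,X_N\}\subset\bigcup_{j=1}^m B\Bigl(Y_j,\,r+\frac rn\Bigr).
\]
We estimate $\Pe(E)$ by Fubini's theorem, once in each order.

First, fix the $Y_j$. The $m$ balls contain $o$, so by Lemma~\ref{lem:cone}
their union has $\sigma$-measure at most $m(1+1/n)^nr^n\leq e/6$. The $X_i$ are
independent, and therefore
\begin{equation}\label{eq:upper}
\Pe(E)\leq(e/6)^N.
\end{equation}

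Next, fix the $X_i$ so that $S$ occurs, and let $u_1,\dots,u_m$ illuminate $K$.
By \eqref{eq:lit}, the balls $B(-su_j,r)$ cover all the $X_i$. So $E$ occurs
whenever $Y_j\in B(-su_j,r/n)$ for every $j$. Since $s+r/n\leq r$, each of
these small balls lies in $r\Ben$, and it takes up the fraction $n^{-n}$ of its
volume. Together with \eqref{eq:S}, this gives
\begin{equation}\label{eq:lower}
\Pe(E)\geq2^{-N}n^{-nm}.
\end{equation}

By \eqref{eq:upper} and \eqref{eq:lower}, we have $(3/e)^N\leq n^{nm}$, whence
\begin{equation}\label{eq:final}
\frac32\left(\frac2{\sqrt3D}\right)^n\leq\frac Nm\leq\frac{n\ln n}{\ln(3/e)}.
\end{equation}
This is false for large $n$, because $D<2/\sqrt3$. Theorem~\ref{thm:main} is
proved.\qed

\begin{rem}
In the original range $1<D<1.116$, every $n\geq300$ will do. Indeed, there
$2/(\sqrt3D)>e^{1/30}$, so \eqref{eq:final} implies $e^{n/30}\leq7n\ln n$,
which fails for $n\geq300$. In particular, $D$ may depend on $n$.
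\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Define $r$, $s$ and the random body \eqref{eq:K} as before, but now with
$m=\lfloor D^n/10\rfloor$ and $N=n^2m$. Note that $s<r$, and put $\eps=n^{-2}$.
Again, suppose that $\ill(K)\leq m$ always holds.

We replace \eqref{eq:lit} by a statement that needs no separation: if $u$
illuminates $x=X_i$, then, for some choice of sign,
\begin{equation}\label{eq:lit2}
x\in B(\pm su,r)
\quad\text{or}\quad
x\in B\bigl(\pm\tfrac12X_k,\tfrac12\bigr)+[-u,u]\ \text{ for some }k\neq i.
\end{equation}
The proof is Elekes' argument \cite{El86}, applied to the projection
$v=x-\ip xu u$. If $|\ip xu|\geq s$, then \eqref{eq:cap} gives the first
alternative. Otherwise $|v|>r$. The functional $\ip\cdot v$ equals $|v|^2$ at
an interior point $x+\lambda u$ of $K$, so its maximum on $K$ exceeds $|v|^2$.
On $r\Ben\cup\{\pm x\}$ it is at most $|v|^2$. Thus $\ip zv>|v|^2$ for some
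$z=\pm X_k$ with $k\neq i$. This means that $|v-z/2|<1/2$, which gives the
second alternative.

Take uniform random points $Y_1,\dots,Y_m$ of $(1+\eps)\Ben$, independent of
each other and of the $X_i$. For $I\subset\{1,\dots,N\}$, let $U(I)$ be the
union of all the sets
\[
B(\pm sY_j,r+\eps)
\quad\text{and}\quad
B\bigl(\pm\tfrac12X_k,\tfrac12+\eps\bigr)+[-Y_j,Y_j]
\qquad(1\leq j\leq m,\ k\in I).
\]
Each of them is convex and contains $o$, and a set of the second kind is
covered by $n^2+1$ balls of radius $\frac12+2\eps$. By Lemma~\ref{lem:cone} and
$D^2<2$, for large $n$ we have
\[
\sigma(U(I))\leq2m(r+\eps)^n+2mN(n^2+1)\bigl(\tfrac12+2\eps\bigr)^n
=\tfrac15+o(1)\leq\tfrac29.
\]
Let $E$ be the event that, for every $i$,
\[
X_i\in U(\{k:k<i\})\quad\text{or}\quad X_i\in U(\{k:k>i\}).
\]

Fix the $Y_j$. If $E$ occurs, then one of these two conditions holds for all
$i$ in some set $J$ of at least $N/2$ indices. For a given $J$ and a given
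condition, this has probability at most $(2/9)^{N/2}$, as we see by revealing
the $X_i$ in increasing or in decreasing order, respectively. Hence
\[
\Pe(E)\leq2\cdot2^N(2/9)^{N/2}=2\,(8/9)^{N/2}.
\]

Now fix the $X_i$, and let $u_1,\dots,u_m$ illuminate $K$. By \eqref{eq:lit2},
$E$ occurs whenever $|Y_j-u_j|\leq\eps$ for every $j$. Hence
\[
\Pe(E)\geq\left(\frac\eps{1+\eps}\right)^{nm}=(n^2+1)^{-nm}.
\]
The two bounds give $\frac12n^2m\ln(9/8)\leq\ln2+nm\ln(n^2+1)$, which is false
for large $n$.
\end{proof}

\begin{thebibliography}{ABPR25b}

\bibitem[ABP25]{ABP25}
A.~Arman, A.~Bondarenko and A.~Prymak,
\emph{Convex bodies of constant width with exponential illumination number},
Discrete Comput. Geom. \textbf{74} (2025), 196--202.

\bibitem[ABPR25a]{ABPR25a}
A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko,
\emph{On a Gallai-type problem and illumination of spiky balls and cap bodies},
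Mathematika \textbf{71} (2025); arXiv:2408.01341.

\bibitem[ABPR25b]{ABPR25b}
A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko,
\emph{On asymptotic Lebesgue's universal covering problem},
arXiv:2512.04023 (2025).

\bibitem[Bal97]{Ba97}
K.~Ball,
\emph{An elementary introduction to modern convex geometry},
Flavors of Geometry, MSRI Publ. 31, Cambridge Univ. Press, 1997, 1--58.

\bibitem[BK09]{BK09}
K.~Bezdek and Gy.~Kiss,
\emph{On the X-ray number of almost smooth convex bodies and of convex bodies
of constant width},
Canad. Math. Bull. \textbf{52} (2009), 342--348.

\bibitem[BMS97]{BMS97}
V.~Boltyanski, H.~Martini and P.~S.~Soltan,
\emph{Excursions into Combinatorial Geometry},
Springer, Berlin, 1997.

\bibitem[BW03]{BW03}
K.~B\"or\"oczky, Jr. and G.~Wintsche,
\emph{Covering the sphere by equal spherical balls},
Discrete and Computational Geometry, Algorithms Combin. 25, Springer, Berlin,
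2003, 235--251.

\bibitem[Ele86]{El86}
G.~Elekes,
\emph{A geometric inequality and the complexity of computing volume},
Discrete Comput. Geom. \textbf{1} (1986), 289--292.

\bibitem[Gor26]{Go26}
Y.~Gorodzha,
\emph{Fractional illumination and the optimal exponential rate in Hadwiger's
covering conjecture},
arXiv:2609.23913 (2026).

\bibitem[Nas16]{Na16}
M.~Nasz\'odi,
\emph{A spiky ball},
Mathematika \textbf{62} (2016), 630--636; arXiv:1510.00782.

\bibitem[Rog63]{Ro63}
C.~A.~Rogers,
\emph{Covering a sphere with spheres},
Mathematika \textbf{10} (1963), 157--164.

\bibitem[SW97]{SW97}
J.~Shawe-Taylor and R.~C.~Williamson,
\emph{A PAC analysis of a Bayesian estimator},
Proc. 10th Annual Conference on Computational Learning Theory, ACM, 1997, 2--9.

\end{thebibliography}

\end{document}
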